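# Block-parallel automata networks: PSPACE-completeness for reversible XOR networks, and a Rice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot, Sené and Tapin proved that computing one step of a block-parallel Boolean network with arbitrary local circuits is PSPACE-complete. They left open the recognition of the identity and the classification of subdynamics problems. We settle both questions. Computing a step and recognizing the identity are PSPACE-complete even for reversible networks in which each automaton copies one bit or adds two bits. Every nontrivial subdynamics problem is PSPACE-complete. Finally, among nontrivial properties unaffected by adding an idle automaton, all except bijectivity and its negation are PSPACE-hard.

## 1. Introduction

### Setting

Let $\mathbb B=\mathbb F_2$. A network consists of $n$ local functions $f_i:\mathbb B^n\to\mathbb B$, given as circuits. A *block-parallel schedule* partitions the automata into lists. The automaton at position $r$ of a list of length $p$ is updated at the substeps $t\equiv r\pmod p$. If $\ell$ is the lcm of the list lengths, the *dynamics* $F:\mathbb B^n\to\mathbb B^n$ is the composition of substeps $0,\dots,\ell-1$. The network is *reversible* if $F$ is bijective, or equivalently if every substep is.

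An automaton is *idle* if $f_i(x)=x_i$. We can give an automaton any period $p$ and any phase by putting it in a list with $p-1$ new idle automata.

In a *2-XOR network*, every local function has the form $x_j$ or $x_j+x_k$. An *affine 2-XOR network* may also use $x_j+1$. The *interaction graph* joins two distinct automata when one reads the other.

We consider the following problems from [1].

| Problem | Question |
|---|---|
| Step-Bit, Step, Fixed-Point-Verif | Is $F(x)_j=1$? Is $F(x)=y$? Is $F(x)=x$? |
| Fixed-Point, Limit-Cycle-$k$ | Does $F$, respectively $F^k$, have a fixed point? |
| Preimage | Is $y$ in the image of $F$? |
| Reachability | Is $F^t(x)=y$ for some $t$? |
| Subdynamics-$G$ | Does the graph of $F$ contain a copy of the fixed digraph $G$? |
| Identity | Is $F$ the identity? |

### Best previous results

Perrot, Sené and Tapin [1] give the following results for arbitrary local circuits.

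- The problems in the first four rows are PSPACE-complete.
- Subdynamics-$G$ is PSPACE-complete when every out-degree in $G$ is exactly one. The case of out-degree at most one is left open.
- Bijectivity is coNP-complete. They note that this obstructs a Rice-type PSPACE lower bound.
- Identity is coNP-hard, ModP-hard and in PSPACE. Its exact complexity is their Open problem 8.

For reversible networks, they deduce from Eppstein [2] that computing a specified *intermediate substep* is $\mathrm{FP}^{\mathrm{PSPACE}}$-complete. They do not obtain this for a whole step. For the parallel schedule, Gamard, Guillon, Perrot and Theyssier [3] proved Rice-type theorems giving NP- or coNP-hardness.

I know of no later work that settles these open questions, although I could not search the literature.

### New results

**Theorem 1.** Identity, Step-Bit, Step, Fixed-Point-Verif and Reachability are PSPACE-complete for reversible 2-XOR networks. Fixed-Point and Limit-Cycle-$k$, for each $k\ge1$, are PSPACE-complete for reversible affine 2-XOR networks. In each case the interaction graph may be required to be planar, of maximum degree 3, and of bounded pathwidth.

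This solves the open problem and strengthens the image and fixed-point theorems of [1]. Under block-sequential schedules, all these problems except Reachability are solvable for affine networks in polynomial time by linear algebra.

**Theorem 2.** If $G$ has at least one arc and all its out-degrees are at most one, then Subdynamics-$G$ is PSPACE-complete, even for affine 2-XOR networks of maximum degree 3. So is Preimage.

This classification is complete. If $G$ has no arc, the question is whether $2^n\ge|V(G)|$. If some out-degree exceeds one, the answer is always no.

Call a property of maps $\mathbb B^n\to\mathbb B^n$, $n\geq1$, *stable* if it is invariant under isomorphism and holds for $F$ exactly when it holds for $F\times\mathrm{id}_{\mathbb B}$. The latter map is two disjoint copies of $F$, and results from adding an isolated idle automaton.

**Theorem 3 (Rice theorem).** Every stable property other than "true", "false", "bijective" and "not bijective" is PSPACE-hard to decide for block-parallel networks.

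No definability assumption is needed. Examples include being an involution, being idempotent, having only fixed points as attractors, and having an image that contains at least 99% of the configurations.

Section 6 shows that two inputs per automaton is optimal in Theorem 1, and that stability cannot be dropped from Theorem 3, unless complexity classes collapse.

**Borrowed ideas.** Section 2 adapts techniques of Barrington [4], Ben-Or and Cleve [5], Cai and Furst [6], and Beame, Cook and Hoover [7]. Cancelling an unknown bit by reading it twice is familiar from reversible and catalytic computation [8]. The main new step is to make the schedule itself supply the instructions of an exponentially long program, in a way that works from every initial configuration.

## 2. Words and clocked programs

We reduce from the PSPACE-complete problem of evaluating a closed prenex quantified Boolean formula $\Phi$. Its truth value is $[\Phi]\in\{0,1\}$. Since PSPACE is closed under complement, either polarity of a reduction suffices.

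"Construct" means construct in polynomial time. Words, written with commas, are executed from left to right, and the resulting map is their *product*. Juxtaposed maps are composed from right to left.

Take registers $x_1,\dots,x_w$ with $w\ge3$, and put $x_0=1$. For $a\ge1$, $b\ge0$ and $a\ne b$, let $E_{ab}$ be the involution $x_a\leftarrow x_a+x_b$. If $c\ge1$ differs from $a$ and $b$, and $g,h\in\{0,1\}$, then

$$E_{ac}^{g},\ E_{cb}^{h},\ E_{ac}^{g},\ E_{cb}^{h}\quad\text{has product}\quad E_{ab}^{gh}.\tag{1}$$

Indeed, $x_c$ is restored and $x_a$ gains $gx_c+g(x_c+hx_b)$. By default, $c$ is the least element of $\{1,2,3\}\setminus\{a,b\}$.

In this section $\Gamma$ is a fixed group of one of three kinds, with the following *generators*:

- $\mathrm{GL}_w(\mathbb F_2)$, with the $E_{ab}$ for $b\ge1$;
- the affine group of $\mathbb B^w$, with all the $E_{ab}$;
- $\mathrm{Alt}(Y)$ for $|Y|\ge8$, with the double transpositions.

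Each $E_{ab}$ with $a,b\in\{1,2,3\}$ acts on $\mathbb B^3$ as a double transposition. Conversely, any double transposition of $Y$ becomes $E_{12}$ when a suitable set of eight points is identified with $\mathbb B^3$. Hence constructions for $E_{ab}$ also apply to the generators of $\mathrm{Alt}(Y)$.

**Lemma 4 (after [4, 5]).** Given $\gamma\in\Gamma$ and a Boolean formula $\varphi$, one can construct a word $g_1^{u_1},\dots,g_J^{u_J}$ whose product is $\gamma^\varphi$ under every assignment. Each $g_j$ is a generator, and each $u_j$ is a variable or the constant 1. For $\gamma=E_{ab}$, the number of registers may be part of the input.

*Proof.* By factoring $\gamma$ into generators, we may assume $\gamma=E_{ab}$. Spira's theorem [9] converts any formula, in polynomial time, into an equivalent one of logarithmic depth over $\wedge,\neg$. Now recurse, using (1) for a conjunction and appending $E_{ab}$ for a negation. The length is at most $4^{\text{depth}}$. ∎

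A *succinct word* over $\Gamma$ has length $2^m$. It is given by one formula for each $\gamma\in\Gamma$, which tells from the $m$ bits of $T$ whether letter $T$ equals $\gamma$. A constant number of succinct words can be concatenated: pad each at its end with identities to a common length, and select the word using new leading bits.

**Lemma 5 (after [6]).** Given $\gamma_0,\gamma_1\in\Gamma$ and $\Phi$, one can construct a succinct word with product $\gamma_{[\Phi]}$.

*Proof.* We have $\gamma_{[\Phi]}=(\gamma_1\gamma_0^{-1})^{[\Phi]}\gamma_0$. By factoring and concatenating, it suffices to obtain $E_{ab}^{[\Phi]}$.

With a dummy variable $v'$, we have $\forall v\,\psi\equiv\neg\forall v'\neg\forall v\,\psi$ and $\exists v\,\psi\equiv\neg\forall v\neg\forall v'\psi$. So we may assume
$$\Phi=\neg\forall v_1\cdots\neg\forall v_d\ \varphi(v_1,\dots,v_d).$$

For $v\in\mathbb B^i$ we define a word $W(a,b;v)$ of length $8^{d-i}$. If $i=d$, it is the letter $E_{ab}^{\varphi(v)}$. Otherwise it is
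$$W(a,c;v0),\ W(c,b;v1),\ W(a,c;v0),\ W(c,b;v1),\ E_{ab},$$
padded with identities. By (1) and induction, its product is $E_{ab}$ raised to the truth value of the subformula at $v$. The word for the empty $v$ therefore has the required product.

To find letter $T$, read the $d$ octal digits of $T$, most significant first. Digits 0 and 2 replace the current pair $(a,b)$ by $(a,c)$. Digits 1 and 3 replace it by $(c,b)$.

- If all digits are below 4, the letter is $E_{ab}^{\varphi(v)}$ for the final pair, where $v_i$ is the parity of digit $i$.
- Otherwise, consider the first digit that is at least 4. The letter is the current $E_{ab}$ if that digit is 4 and all later digits are 0. It is the identity in all other cases.

Apart from evaluating $\varphi$, this is the computation of a fixed finite automaton. Its final state has polynomial-size formulas, obtained by halving the input recursively and taking a disjunction over the middle state. ∎

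A *clocked program* is a list of instructions $(g_j,q_j,r_j)$, where $g_j$ is a generator. Its *round $T$* executes, in order, those $g_j$ for which $T\equiv r_j\pmod{q_j}$.

For $m\ge2$, let $p_1,\dots,p_m$ be the first $m$ odd primes, and put $L=p_1\cdots p_m$. These primes are polynomially bounded in $m$, and $L>2^m+1$.

**Lemma 6.** Given a succinct word of length $2^m$ and $\gamma_*\in\Gamma$, one can construct a clocked program with moduli in $\{1,p_1,\dots,p_m\}$ whose round $T$ performs:

- letter $T$, if $0\le T<2^m$;
- the identity, if $2^m\le T<L-1$;
- $\gamma_*$, if $T=L-1$.

*Proof.* Let $u_{i,r}=[T\equiv r\bmod p_i]$. Precompute $C_{i,r}\in[0,L)$ congruent to $r$ modulo $p_i$ and to 0 modulo the other primes. For $0\le T<L$,
$$T=\sum_{i,r}u_{i,r}C_{i,r}-qL,$$
where $q\in\{0,\dots,m-1\}$ is the unique value that puts the right side in $[0,L)$.

Iterated addition, subtraction and comparison have constructible bounded-fan-in circuits of logarithmic depth. Trying all $q$ in parallel therefore gives polynomial-size formulas for the bits of $T$ in the variables $u_{i,r}$, as in [7].

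So for each $\gamma\in\Gamma$ we have a formula $\varphi_\gamma(u)$ saying that round $T$ should perform $\gamma$. Exactly one of these holds for each $T$. Concatenate the words given by Lemma 4 for the $\gamma^{\varphi_\gamma}$. Each exponent is a congruence condition on $T$. ∎

Unless stated otherwise, we take $\gamma_*=\mathrm{id}$.

## 3. The XOR construction

**Proposition 7.** Fix affine maps $M_0,M_1$ of $\mathbb B^w$, with $w\ge3$, that are both invertible or both singular. Given $\Phi$, put $M=M_{[\Phi]}$. One can construct a scheduled affine 2-XOR network of maximum degree 3 whose dynamics, after an invertible linear change of coordinates, is

$$F(x,z,v)=\bigl(M^2x,\ z+\Lambda(x+Mx),\ v\bigr).\tag{2}$$

Here $\Lambda$ is linear, and $x$ is the actual state of $w$ designated automata. There are $2KL$ substeps, where $K$ is polynomially bounded and $L$ is odd.

If $M_0,M_1$ are invertible, the network is reversible and planar, with pathwidth at most $3w$. If they are also linear, it is a 2-XOR network.

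*Proof.* A *stage* is a set of clocked instructions $x_a\leftarrow x_a+x_b$ with distinct targets and distinct sources, executed simultaneously. We first build a list of stages whose rounds $0,\dots,L-1$ together apply $M$ and restore any auxiliary registers. We then implement it by a network.

**Step 1: invertible maps.** Apply Lemmas 5 and 6, using $\Gamma=\mathrm{GL}_w$ if both maps are linear and the affine group otherwise.

If an instruction has $a,b\ge1$ and $|a-b|>1$, replace it using (1), with $h=1$ and $c$ strictly between $a$ and $b$. Repeating this costs a constant factor and leaves only instructions with $|a-b|=1$ or $b=0$. Make each instruction a separate stage.

**Step 2: singular maps.** Let $D$ set $x_1$ to zero. By Gaussian elimination, a singular affine map is a product of between 1 and $w$ coordinate erasures, with an invertible affine map on each side. Each erasure is idempotent and conjugate to $D$. Hence
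$$M_\varepsilon=U_{w,\varepsilon}\,D\,U_{w-1,\varepsilon}\cdots D\,U_{0,\varepsilon}\qquad(\varepsilon=0,1),$$
with all $U_{i,\varepsilon}$ invertible.

Concatenate the words of Lemma 5 for the $U_{i,[\Phi]}$, separated by one-letter identity words, and apply Lemma 6. The positions of the $w$ separators are known. For each such position $T_0$, we append a subprogram that performs $D$ when $T\equiv T_0\pmod L$ and the identity otherwise.

Put $c_i=[T\equiv T_0\bmod p_i]$. Let $\xi_m$ be the register $x_1$, and let $\xi_1,\dots,\xi_{m-1}$ be auxiliary registers. The subprogram is:

1. For $i=m-1,\dots,1$, add $c_i\xi_{i+1}$ to $\xi_i$.
2. In a single stage, add $c_i\xi_{i+1}$ to $\xi_i$ for all $i\le m$, where $\xi_{m+1}=\xi_1$.
3. For each $i<m$, add $c_mc_1\cdots c_{i-1}\xi_i$ to $\xi_m$, using Lemma 4.

Let $\alpha_i$ be the initial values and $\beta_i$ the values after part 1. Then $\beta_m=\alpha_m$, and $\beta_i=\alpha_i+c_i\beta_{i+1}$ for $i<m$. Thus
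$$\beta_1=\sum_{i=1}^m c_1\cdots c_{i-1}\alpha_i.$$
Part 2 restores $\xi_i=\alpha_i$ for $i<m$ and gives $\xi_m=\alpha_m+c_m\beta_1$. Part 3 leaves $\xi_m=(1+c_1\cdots c_m)\alpha_m$, as required.

**Step 3: the network.** Number the stages $0,\dots,J-1$, adding an empty stage if there are none, and put $K=3J$. For each register $a$, create a ring of automata $y_{s,a}$, $s\in\mathbb Z_K$. They are updated at every substep, by default according to
$$y_{s+1,a}\leftarrow y_{s,a}.$$
We call $s$ the *layer*.

For each instruction $I=(E_{ab},q,r)$ in stage $j$, create an automaton $z_I$ and use the rules
$$
z_I\leftarrow z_I+y_{3j,b},\qquad
y_{3j+1,a}\leftarrow y_{3j,a}+z_I,\qquad
y_{3j+2,a}\leftarrow y_{3j+1,a}+z_I.
$$
Here $y_{s,0}$ denotes the constant 1. Update $z_I$ at the substeps
$$t\equiv Kr+3j\pmod{Kq}.$$
Finally, add idle lists of lengths $2K,Kp_1,\dots,Kp_m$. The network has polynomial size, and $\ell=2KL$.

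**Step 4: its dynamics.** For each instruction $I$ as above, put $\hat y_{3j+1,a}=y_{3j+1,a}+z_I$. Put $\hat y=y$ at all other ring positions, and keep the remaining coordinates. This change of coordinates is linear and invertible, and leaves layer 0 unchanged.

Let $\delta$ indicate whether $z_I$ is updated in the current substep. The three rules become
$$
z_I'=z_I+\delta\hat y_{3j,b},\qquad
\hat y_{3j+1,a}'=\hat y_{3j,a}+\delta\hat y_{3j,b},\qquad
\hat y_{3j+2,a}'=\hat y_{3j+1,a}.
$$
So the $\hat y$ evolve independently of the $z_I$. Each layer holds a packet of register values, which advances by one layer per substep. When $z_I$ is updated, the packet leaving layer $3j$ undergoes $E_{ab}$.

This happens only when $t\equiv3j\pmod K$, and then the packet in layer $3j$ is the one that started in layer 0. That packet therefore undergoes round $T$ during substeps $KT,\dots,KT+K-1$. The other packets rotate unchanged.

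Let $x$ be the $w$ main registers of layer 0, let $z=(z_I)$, and let $v$ collect all other coordinates. The first $KL$ substeps perform
$$H(x,z,v)=(Mx,\ z+N(x,v),\ v)$$
for some affine map $N$. The period of every non-idle automaton divides $KL$, so $F=H^2$. In characteristic two,
$$N(x,v)+N(Mx,v)=\Lambda(x+Mx),$$
where $\Lambda$ is the linear part of $N$ in $x$. This proves (2).

**Step 5: its interaction graph.** Each $z_I$ has at most three neighbours. Each ring automaton has two ring neighbours and is adjacent to at most one $z_I$. So the maximum degree is at most 3.

In the invertible case, (2) is a bijection. Draw the rings concentrically in register order, with one sector per stage. Each sector contains at most one $z_I$, attached to one ring or to two adjacent rings. Hence the graph is planar.

For $s=0,\dots,K-1$, take a bag consisting of layers $0,s,s+1$ and the $z_I$ of stage $\lfloor s/3\rfloor$. Together with singleton bags for the idle automata, these form a path decomposition of width at most $3w$.

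If $M_0,M_1$ are invertible and linear, no instruction has $b=0$, so no constant occurs in a local function. ∎

## 4. Proofs of Theorems 1 and 2

All the problems are in PSPACE. One computes $F$ by simulating substeps with a binary counter, and enumerates configurations, fixed-size tuples of configurations, or at most $2^n$ iterates as needed.

### Proof of Theorem 1

Apply Proposition 7 with $w=4$, $M_0=\mathrm{id}$, and $M_1$ the cyclic shift of the coordinates. Let $X$ be the configuration in which only the automaton $x_1$ has state 1.

If $\Phi$ is false, (2) shows that $F$ is the identity on all configurations. If $\Phi$ is true, automaton $x_1$ has state 0 in $F^t(X)$ for every odd $t$. This proves hardness of Identity, Step-Bit, Step and Fixed-Point-Verif.

For Reachability, add an idle automaton $\alpha$, and an automaton $\beta$ with rule $\beta\leftarrow\beta+\alpha$ and period $2K$. The latter is updated $L$ times per step. Since $L$ is odd, each step flips $\beta$ when $\alpha=1$. Set the new padding automata to 0. Then $(X,\alpha=1,\beta=1)$ is reachable from $(X,\alpha=1,\beta=0)$ exactly when $F^t(X)=X$ for some odd $t$. This holds exactly when $\Phi$ is false.

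For Limit-Cycle-$k$, take $w=2k+1$. Identify $x\in\mathbb B^w$ with the unit
$$1+x_1\theta+\dots+x_w\theta^w\in\mathbb F_2[\theta]/(\theta^{w+1}).$$
Let $M_0=\mathrm{id}$, and let $M_1$ be multiplication by $1+\theta$, which is an invertible affine map of $x$. Since $(1+\theta)^{2k}\ne1$ in this ring, $M_1^{2k}$ has no fixed point. Thus $F^k$ has no fixed point if $\Phi$ is true, and is the identity otherwise. Fixed-Point is the case $k=1$. ∎

### Proof of Theorem 2

We first show how to embed an arbitrary finite map $g:V\to V$, with $|V|\ge2$, in the dynamics. On the space with basis $\{a_s,b_s:s\in V\}$, define the linear map
$$M_ga_s=b_s,\qquad M_gb_s=a_{g(s)}.$$
It is invertible exactly when $g$ is. If $M=M_g$ and $x=a_s+b_s$, then
$$M^2x=a_{g(s)}+b_{g(s)},\qquad x+Mx=a_s+a_{g(s)}.$$
By (2), the injection
$$\iota(s)=(a_s+b_s,\ \Lambda a_s,\ 0)$$
satisfies $F(\iota(s))=\iota(g(s))$. So the graph of $F$ contains that of $g$.

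In each case below, we extend $G$ to the graph of a map $g$ and take $M_1=M_g$. We then choose $M_0$, of the same dimension and invertibility type, so that $G$ is absent when $\Phi$ is false.

*Case 1: $G$ has a loop.* Add two vertices, and send both of them and every vertex without an out-neighbour to one of the two. This gives a non-injective $g$. Take the singular map
$$M_0(x)=(x_1+1,\ x_2+x_1,\ 0,\dots,0).$$
Its square flips $x_2$. So when $\Phi$ is false, $F$ has no fixed point and does not contain $G$.

*Case 2: $G$ has no loop, and some in-degree is at least two.* Take $g$ as in Case 1, and let $M_0=D$. When $\Phi$ is false, (2) shows that every point in the image of $F$ is fixed and has exactly two preimages. No vertex then has two in-neighbours other than itself, so $G$ is absent.

*Case 3: $G$ has no loop, and all in-degrees are at most one.* Then $G$ is a disjoint union of paths and cycles. Close each path with a new vertex to obtain a permutation $g$, and let $M_0=\mathrm{id}$. When $\Phi$ is false, $F$ is the identity. It does not contain $G$, which has a non-loop arc.

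For Preimage, take $w=3$, $M_0=0$ and $M_1=D$. By (2), a configuration has a preimage exactly when its $x$-part lies in the image of $M^2$. So any configuration with $x=(0,1,0)$ has a preimage exactly when $\Phi$ is true. ∎

## 5. The Rice theorem

Theorem 3 follows from a statement that controls the whole dynamics up to isomorphism.

**Proposition 8.** Fix maps $A_0,A_1$ on Boolean cubes, both bijective or both non-bijective. Given $\Phi$, one can construct a block-parallel network whose dynamics is isomorphic to a disjoint union of copies of $A_{[\Phi]}$, the number of copies being a power of two.

*Proof of Theorem 3.* A stable property outside the four exceptions is non-constant on the bijections or on the non-bijections. In that class, choose $A_1$ with the property and $A_0$ without it. By stability, the network of Proposition 8 has the property exactly when $\Phi$ is true. ∎

*Proof of Proposition 8.*

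**Step 1: square roots.** By taking copies, we may assume that $A_0$ and $A_1$ have the same domain. Define
$$R_\varepsilon(y,0)=(y,1),\qquad R_\varepsilon(y,1)=(A_\varepsilon y,0).$$
Then $R_\varepsilon^2$ is two copies of $A_\varepsilon$, and $R_\varepsilon$ is bijective exactly when $A_\varepsilon$ is.

Let $M_\varepsilon$ consist of 16 copies of $R_\varepsilon$, acting on a fixed cube $Y$, and put $M=M_{[\Phi]}$. It suffices to realize a power-of-two number of copies of $M^2$.

**Step 2: a program for $M$.** We construct a fixed map $e:Y\to Y$ and a clocked program over $\mathrm{Alt}(Y)$ whose rounds $\pi_T$ satisfy

$$(\pi_{L-1}e)\cdots(\pi_1e)(\pi_0e)=M.\tag{3}$$

In the bijective case, both $M_\varepsilon$ are even permutations. Take $e=\mathrm{id}$ and apply Lemmas 5 and 6.

In the non-bijective case, fix distinct points $a,b,a',b'\in Y$. Each $M_\varepsilon$ has a collision in one copy of $R_\varepsilon$ and a point without a preimage in another. After relabelling the two maps separately, we may assume that
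$$M_\varepsilon(a)=M_\varepsilon(b),\qquad a'\notin M_\varepsilon(Y)\qquad(\varepsilon=0,1).$$
Let $e$ send $a$ to $b$ and fix all other points. Put
$$\tau=(a\,a')(b\,b'),\qquad e'=\tau e\tau,\qquad Y'=Y\setminus\{a\}.$$
Then $e'$ sends $a'$ to $b'$ and fixes all other points. The map $B_\varepsilon=\tau M_\varepsilon|_{Y'}$ sends $Y'$ into $Y'$, misses at least 15 points of $Y'$, and satisfies $M_\varepsilon=\tau B_\varepsilon e$.

We claim that, for a common $h$,

$$B_\varepsilon=\sigma_{h,\varepsilon}\,e'\,\sigma_{h-1,\varepsilon}\cdots e'\,\sigma_{0,\varepsilon},\qquad \sigma_{i,\varepsilon}\in\mathrm{Alt}(Y').\tag{4}$$

First allow arbitrary permutations. While two points of the current image must still be merged, move them to $a',b'$ and apply $e'$. When no merges remain, a final permutation gives $B_\varepsilon$.

Since $e'\circ(a'\,b')=e'$, every permutation except the last can be made even. The last can be made even by first exchanging two points outside the current image. Since $e'e'=e'$, the two factorizations can be padded to the same length. This proves (4).

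Concatenate the words of Lemma 5 for the $\sigma_{i,[\Phi]}$, with all letters extended to fix $a$. Separate consecutive words by the two-letter word $\tau,\tau$. Apply Lemma 6 with $\gamma_*=\tau$.

In the left side of (3), the first $e$ maps $Y$ into $Y'$, on which $e$ is the identity. A round whose letter fixes $a$ acts on $Y'$ as that letter. Two consecutive rounds with letter $\tau$ act on $Y'$ as $\tau e\tau=e'$. The final round applies $\tau$. The product is therefore $\tau B_{[\Phi]}e=M$, which proves (3).

**Step 3: the network.** Write the program as $(g_j,q_j,r_j)$ for $1\le j\le J$. Every $g_j$ is an involution. Let $K$ be the least power of two with $K\ge2J+2$. The network has four parts.

- A counter $c\in\mathbb Z_K$ is incremented at every substep.
- For each $j$ and each $o\in\{0,\dots,K-1\}$, a bit $z_{j,o}$ has the rule $z_{j,o}\leftarrow z_{j,o}+1$. It is updated when $t\equiv o+2j+Kr_j\pmod{Kq_j}$. Write $Z_j=\sum_o z_{j,o}\in\mathbb B$.
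- A register $y\in Y$ is updated at every substep by
$$y\leftarrow\begin{cases}e(y)&\text{if }c=0,\\ g_j^{Z_j}(y)&\text{if }c\in\{2j,2j+1\},\ 1\le j\le J,\\ y&\text{otherwise.}\end{cases}$$
- Idle automata pad the lists, and form further lists of lengths $2K,Kp_1,\dots,Kp_m$.

The network and its circuits have polynomial size, and $\ell=2KL$.

**Step 4: its dynamics.** In one step, the counter returns to its initial value, and $z_{j,o}$ flips $2L/q_j$ times, an even number. So $F$ fixes every coordinate outside $y$.

Fix arbitrary initial values for those coordinates. Let $h_t$ be the map applied to $y$ at substep $t$, continuing into later steps, so that $h_{t+\ell}=h_t$. Let $o\in\{0,\dots,K-1\}$ be the first substep at which the counter reads 0.

At time $t=o+KT+2j$, the counter reads $2j$. The bit $z_{j,o'}$ flips in this substep exactly when $o'=o$ and $T\equiv r_j\pmod{q_j}$. Since $g_j$ is an involution,
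$$h_{t+1}h_t=g_j^{[T\equiv r_j\bmod q_j]},$$
whatever the value of $Z_j$ was. Hence the $K$ substeps starting at $o+KT$ perform $\pi_{T\bmod L}\,e$. By (3), the $\ell$ substeps starting at $o$ perform $M^2$.

Put $P=h_{o-1}\cdots h_0$ and $Q=h_{\ell-1}\cdots h_o$. By periodicity, we have just shown that $PQ=M^2$. The map $P$ is a permutation, because $e$ is not applied before substep $o$. So the action of $F$ on $y$ is
$$QP=P^{-1}M^2P.$$
Each assignment of the other coordinates thus contributes one copy of $M^2$. The number of assignments is a power of two. ∎

## 6. Sharpness

**Proposition 9.** Suppose that every local function depends on at most one variable. Then Identity is in P. For reversible networks of this kind, all the problems of Theorem 1 are in P.

*Proof.* Evaluating each local function at 0 and at the unit vectors determines it. A constant local function rules out reversibility, so assume $f_i(x)=x_{g(i)}+\varepsilon_i$.

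The substep updating a set $W$ is bijective exactly when $g(W)=W$. Every automaton is updated at some substep. Hence $F$ is bijective exactly when $g$ is a permutation and, on each cycle of $g$, all automata have the same period and phase. This can be tested in polynomial time. If the test fails, $F$ is not the identity.

Otherwise, on a cycle $C$ of $g$ with update period $p$, the map $F$ is the $(\ell/p)$-th power of an explicit affine map. Repeated squaring computes $F$, and linear algebra solves all the problems except Reachability.

The order of $F$ on $C$ divides $2|C|$. So the set of $t$ with $F^t(x)_C=y_C$ is empty or a single residue class, and can be found by enumeration. Reachability reduces to the compatibility of these congruences, which is decidable in polynomial time. ∎

**Proposition 10.** Deciding whether at most one configuration has no preimage is in coNP.

This property is first-order definable and is not one of the four exceptions. Thus Theorem 3 fails without stability, even for first-order properties, unless coNP = PSPACE.

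*Proof.* The *defect* of a map is the number of points outside its image. A *window* is a composition of at most $n+1$ consecutive substeps within one step. We claim that $F$ has defect at most one exactly when every window does.

Necessity is clear. Conversely, suppose that every window has defect at most one. If all substeps are bijective, we are done. Otherwise, some substep misses one point $u$, takes one value $v$ twice, and takes all other values once.

Choose $i$ with $u_i\ne v_i$. Coordinate $i$ of this substep is unbalanced, so $i$ is updated there and $f_i$ is unbalanced. Every substep updating $i$ is therefore non-injective. Since $i$ has period at most $n$, successive non-injective substeps $t<t'$ satisfy $t'-t\le n$.

The composition up to the first non-injective substep has defect one. Suppose the composition up to $t$ has defect one. Its image then equals the image of substep $t$. So the composition up to $t'$ has the same image as the window from $t$ to $t'$, and also has defect one. Induction proves the claim.

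Finally, a window has defect at least two exactly when there are two distinct configurations, each sharing its image with a lexicographically smaller configuration. The window and these configurations form a certificate checkable in polynomial time. ∎
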